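# Partial fractions and the acyclicity of integral structures on Drinfeld's symmetric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Grosse-Klönne's theorem that the integral structures in the strongly dominant $p$-adic holomorphic discrete series have no higher cohomology. Forgetting a coordinate fibres the Bruhat–Tits building in trees. Partial fractions in that coordinate reduce the problem to the same problem in one dimension less, provided one allows all concave nondecreasing weights.

## 1. Introduction

Let $K$ be a non-Archimedean local field of any characteristic, with uniformizer $\pi$ and residue field $k$ of order $q$. Normalize the valuation and the absolute value by $\omega(\pi)=1$ and $|\pi|=q^{-1}$. Logarithms are to base $q$. Fix $d\ge1$ and put $L=K(\varpi)$, where $\varpi^{d+1}=\pi$. Let $\mathfrak X$ be the standard semistable formal model of Drinfeld's symmetric space of dimension $d$, with its action of $G=\mathrm{GL}_{d+1}(K)$.

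Let $V$ be an irreducible $K$-rational representation of $\mathrm{GL}_d$, and let $V_0\subset V$ be a lattice stable under the group scheme $\mathrm{GL}_{d,\mathcal O_K}$. All weights $(a_1,\dots,a_d)$ of $V$ have the same sum $|V|$. Grosse-Klönne [GK1] attaches to these data a $G$-equivariant coherent $\mathcal O_{\mathfrak X}\otimes\mathcal O_L$-module $\mathcal M$, there denoted $\mathcal V_{\mathcal O_{\widehat K}}$. It is a lattice in Schneider's holomorphic discrete series bundle [Sch]. We construct it in §3. The main theorem of [GK1] is the following.

**Theorem A** ([GK1, Theorem 4.5]). *Suppose that $\sum_{i\ne j}a_i\le da_j$ for every weight $(a_1,\dots,a_d)$ of $V$ and every $j$. Then*

1. *$H^i(\mathfrak X,\mathcal M)=0$ for $i>0$;*
2. *$H^i(\mathfrak X,\mathcal M\otimes_{\mathcal O_L}k)=0$ for $i>0$;*
3. *$H^0(\mathfrak X,\mathcal M)\otimes_{\mathcal O_L}k=H^0(\mathfrak X,\mathcal M\otimes_{\mathcal O_L}k)$.*

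This includes the acyclicity of the sheaves of logarithmic differential forms, an input to the work of Colmez, Dospinescu and Nizioł [CDN].

**Previous work.** The case $d=1$ is treated in [GK3], following Teitelbaum [Te]. The only proof I know for general $d$ is that of [GK1]. It filters $\mathcal M$ by weights. It then proves a series of vanishing theorems on the iterated blow-up of $\mathbb P^d_k$ along its rational subspaces, by nested inductions over boundary divisors. Finally it glues these results, using an acyclicity criterion for coefficient systems proved in a separate paper [GK2]. The cases $(d+1)\mid |V|$ and $(d+1)\nmid |V|$ are handled separately.

Two later results are related. Junger [Ju] proves that the sheaves of functions strictly bounded by a constant are acyclic on hyperplane complements such as Drinfeld's space. Eur, Fink and Larson [EFL] prove vanishing theorems for certain nef line bundles on wonderful varieties, a class that contains the blow-ups above. The first result has no varying weight, and the second applies to a single component of the special fibre.

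**What is new.** We prove Theorem A in full by one induction on $d$ (Proposition 3). The proof needs no computation on blow-ups, no acyclicity criterion from [GK2], and no case distinction on $|V|$. It uses no lemma of [GK1]. It also gives more. In §2 we define rank one lattices $\mathcal L_c$ for all real vectors $c$, and we prove:

**Theorem B.** *If $c\in\mathbb R^d_{\ge0}$, then $H^i(\mathfrak X,\mathcal L_c)=0$ for all $i>0$.*

Theorem A needs only the vectors $c_j=a_j-|V|/(d+1)$.

**Tools and credits.** We use the standard descriptions of the building and of $\mathfrak X$, recalled in §2. Beyond these we use only textbook facts on coherent cohomology and on sheaves on compact spaces.

The weight filtration is taken from [GK1]. The use of strict norm inequalities to work fibre by fibre goes back to van der Put [vdP]. Adding poles one at a time is the deletion–restriction idea from the theory of hyperplane arrangements. Lemma 4 is Demazure's convexity argument for toric varieties [De].

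## 2. The building and the formal model

Let $z_1,\dots,z_d$ be the standard affine coordinates on $\mathbb P^d$, and put $z_0=1$. Set
$$W_j=Kz_0+\dots+Kz_j,\qquad W_{-1}=0,\qquad R_d=L[z_1,\dots,z_d][\ell^{-1}:0\ne\ell\in W_d].$$

### The building

The building $\mathcal B_d$ of $\mathrm{PGL}_{d+1}(K)$ is the space of ultrametric norms $|\cdot|_b$ on $W_d$ with $|1|_b=1$ [GI]. Put
$$x_j(b)=\log\min_{w\in W_{j-1}}|z_j-w|_b,\qquad x=(x_1,\dots,x_d):\mathcal B_d\to\mathbb R^d.$$
Note that $x_0=0$.

Call a basis $t=(t_0,\dots,t_d)$ of $W_d$ *triangular* if $t_j\in z_j+W_{j-1}$ for all $j$. The norms for which $t$ is orthogonal form an apartment $A_t$. On it $x_j(b)=\log|t_j|_b$, so $x$ identifies $A_t$ with $\mathbb R^d$. These apartments cover $\mathcal B_d$: given $b$, choose each $t_j$ of minimal norm. The simplices of $\mathcal B_d$, always taken closed, are the cells cut out in the $A_t$ by the walls $x_i-x_j\in\mathbb Z$, for $0\le i<j\le d$.

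A point $b\in A_t$ extends to a multiplicative norm on $R_d$, the Gauss norm, determined by
$$\Big|\sum_{\alpha\in\mathbb Z^d}\lambda_\alpha t^\alpha\Big|_b=\max_\alpha|\lambda_\alpha|\,q^{\langle\alpha,x(b)\rangle}\qquad(\lambda_\alpha\in L).\tag{1}$$
This does not depend on $t$: by the ultrametric inequality, the norms given by two choices bound each other on polynomials. For each $f\in R_d$, the function $b\mapsto|f|_b$ is continuous.

For an $\mathcal O_K$-lattice $\Lambda\subset W_d$ and an integer $N$, put
$$C(\Lambda,N)=\{b\in\mathcal B_d:\ |\ell|_b\le1\text{ for all }\ell\in\Lambda,\ \ x_j(b)\ge-N\text{ for }1\le j\le d\}.$$
This is a subcomplex, possibly empty, since in each $A_t$ it is cut out by half-spaces bounded by walls. It is finite. Indeed, a vertex $b$ of it is determined by its unit ball, which is a lattice containing $\Lambda$ and of bounded volume $q^{-\sum x_j(b)}\le q^{dN}$.

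### The formal model

We use the following standard properties of $\mathfrak X$; see [Mu], and [Wa, §2.1] for an exposition.

* **(F1)** $\mathfrak X$ is strictly semistable. The components $Z_b$ of its special fibre are proper over $k$ and are indexed, $G$-equivariantly, by the vertices $b$ of $\mathcal B_d$. The absolute value defined by the order of vanishing along $Z_b$ restricts to the Gauss norm $|\cdot|_b$ on rational functions.
* **(F2)** For a simplex $\sigma$, let $\mathfrak X_\sigma$ be the open complement of the $Z_b$ with $b\notin\sigma$. These open sets cover $\mathfrak X$. Each is affine, and its ring is topologically generated by ratios of nonzero elements of $W_d$.

Clearly $\mathfrak X_\sigma\cap\mathfrak X_{\sigma'}=\mathfrak X_{\sigma\cap\sigma'}$. For a subcomplex $C$ put $\mathfrak X_C=\bigcup_{\sigma\subset C}\mathfrak X_\sigma$. Let $\mathcal R=\mathcal O_{\mathfrak X}\otimes_{\mathcal O_K}L$. By (F2), $R_d$ is dense in $\mathcal R(\mathfrak X_\sigma)$.

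For $c\in\mathbb R^d$ define $\mathcal L_c\subset\mathcal R$ by
$$\mathcal L_c(\mathfrak U)=\{f\in\mathcal R(\mathfrak U):\ |f|_b\,q^{\langle c,x(b)\rangle}\le1\text{ whenever }Z_b\text{ meets }\mathfrak U\}.$$
Let $\mathcal J_b\subset\mathcal O_{\mathfrak X}$ be the invertible ideal of $Z_b$. Expanding in the basis $1,\varpi,\dots,\varpi^d$ of $L/K$ gives
$$\mathcal L_c=\bigoplus_{s=0}^d\varpi^s\prod_b\mathcal J_b^{\lceil\langle c,x(b)\rangle-s/(d+1)\rceil}.\tag{2}$$
In particular $\mathcal L_c$ is coherent, and $\mathcal L_c[1/\varpi]=\mathcal R$.

## 3. The lattice, and reduction to Theorem B

For $g=(g_{ij})_{0\le i,j\le d}\in G$, the action on functions and the automorphy factor are
$$gz_j=\frac{\sum_i g_{ij}z_i}{\sum_i g_{i0}z_i},\qquad \nu(g)=(g_{ij}-g_{i0}\cdot gz_j)_{1\le i,j\le d}.$$
They satisfy $\nu(gg')=\nu(g)\,g(\nu(g'))$. The discrete series bundle is $V\otimes_K\mathcal R$, with the action
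$$g(e\otimes f)=\varpi^{-|V|\omega(\det g)}\,\nu(g)(e\otimes gf).$$

Choose a basis $e_1,\dots,e_r$ of $V_0$ consisting of weight vectors [Ja, I.2.11], with the weights in nonincreasing lexicographic order. If $e_i$ has weight $(a_1,\dots,a_d)$, put
$$c^i=\Big(a_j-\frac{|V|}{d+1}\Big)_{1\le j\le d}.$$
The hypothesis of Theorem A says exactly that every $c^i$ lies in $\mathbb R^d_{\ge0}$.

Let $o$ be the origin of the standard apartment $A_z$. For a section defined on an open set meeting $Z_o$, put $\|\sum e_i\otimes f_i\|_o=\max_i|f_i|_o$. This norm is invariant under the stabilizer $K^\times\mathrm{GL}_{d+1}(\mathcal O_K)$ of $o$. Indeed, scalars act by units of $\mathcal O_L$. For $g\in\mathrm{GL}_{d+1}(\mathcal O_K)$, both $\nu(g)$ and $\nu(g)^{-1}=g(\nu(g^{-1}))$ have entries in the valuation ring of $|\cdot|_o$.

The rule $\|gs\|_{go}=\|s\|_o$ therefore defines a norm at every vertex. Let $\mathcal M$ be the $G$-equivariant sheaf given by
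$$\mathcal M(\mathfrak U)=\{s\in V\otimes\mathcal R(\mathfrak U):\ \|s\|_b\le1\text{ whenever }Z_b\text{ meets }\mathfrak U\}.$$

We compute it on apartments. For $y\in\mathbb Z^d$, the matrix $\mathrm{diag}(1,\pi^{y_1},\dots,\pi^{y_d})$ moves $o$ to the vertex $x=y$ of $A_z$. It multiplies $e_i\otimes1$ by a scalar of absolute value $q^{-\langle c^i,y\rangle}$. An upper unipotent $u\in G$ preserves $x$, and $\nu(u)$ is its lower right $d\times d$ block. Hence at every vertex $b$ of $uA_z$,
$$\Big\|\sum_i\nu(u)e_i\otimes f_i\Big\|_b=\max_i|f_i|_b\,q^{\langle c^i,x(b)\rangle}.$$
Thus
$$\mathcal M=\bigoplus_i\nu(u)e_i\otimes\mathcal L_{c^i}\quad\text{on }\mathfrak X_{uA_z}.\tag{3}$$
The apartments $uA_z$ are exactly the $A_t$, so these open sets cover $\mathfrak X$.

For $u=1$, formulas (2) and (3) are the definition of the lattice on $\mathfrak X_{A_z}$ in [GK1, §3 and Theorem 4.2]. There $\langle c^i,x(b)\rangle$ is written $\overline\mu(Z_b)$, with $\mu$ the weight of $e_i$. By equivariance, $\mathcal M$ is the sheaf of [GK1].

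**Theorem B implies Theorem A.** Let $\mathcal M_i=\mathcal M\cap(\langle e_1,\dots,e_i\rangle\otimes\mathcal R)$. Upper unipotent matrices raise weights, so $\nu(u)e_i\in e_i+\langle e_1,\dots,e_{i-1}\rangle$. By (3), taking the coefficient of $e_i$ gives an isomorphism $\mathcal M_i/\mathcal M_{i-1}\cong\mathcal L_{c^i}$. Theorem B now gives assertion 1. Assertions 2 and 3 follow from the long exact sequence of
$$0\to\mathcal M\xrightarrow{\ \varpi\ }\mathcal M\to\mathcal M\otimes_{\mathcal O_L} k\to0.\qquad\square$$

## 4. Families of seminorms

Let $C$ be a compact Hausdorff space. A *family* on $C$ is an abelian group $M$ with ultrametric seminorms $\|\cdot\|_b$, for $b\in C$, such that each function $b\mapsto\|m\|_b$ is upper semicontinuous. Subgroups and quotients are again families, with the induced and the quotient seminorms.

The sets $\{b:\|m\|_b<1\}$ are open. So the constant sheaf $M$ has a quotient $Q(M)$ with stalks
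$$Q(M)_b=M/\{m:\|m\|_b<1\}.$$
Call the family *good* if $M\to H^0(C,Q(M))$ is surjective and $H^i(C,Q(M))=0$ for all $i>0$. If the seminorms vanish outside a closed subset, goodness can be checked on that subset.

We use three standard facts [Iv, Chapter III].

* Cohomology on a compact Hausdorff space commutes with filtered colimits.
* For a continuous map $p$ of such spaces, the stalks of $R^ip_*$ are the cohomology groups of the fibres (proper base change).
* A finite tree has cohomological dimension at most one.

**Lemma 1.** *A family $M$ is good if it has a subgroup $M'$ such that $M'$ and $M/M'$ are good, or if it is a directed union of good subgroups.*

*Proof.* A class in $M/M'$ has seminorm $<1$ at $b$ exactly when some representative does. Hence $0\to Q(M')\to Q(M)\to Q(M/M')\to0$ is exact, and the long exact sequence gives the first claim. The second holds because $Q$ and cohomology commute with directed unions. $\square$

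Consequently a family is good if it has an exhaustive well-ordered filtration, starting at $0$ and given by unions at limit stages, whose successive quotients are good. In particular, orthogonal direct sums of good families are good.

**Lemma 2.** *Let $p:C\to C'$ be a continuous map of compact Hausdorff spaces, and let $M$ be a family on $C$. Suppose that each nonempty fibre is a finite tree containing a point, its root, such that all the functions $b\mapsto\|m\|_b$ are nonincreasing along every arc in the fibre starting at the root. Define the pushforward family on $C'$ by*
$$\|m\|_{b'}=\max_{p(b)=b'}\|m\|_b,$$
*with value $0$ for an empty fibre. If the pushforward is good, then $M$ is good.*

*Proof.* The new seminorms are upper semicontinuous because $p$ is closed. Let $T$ be a fibre, with root $\rho$. On $T$ the sheaf $Q(M)$ is a quotient of a constant sheaf. Since $T$ is contractible and has cohomological dimension at most one, $H^i(T,Q(M))=0$ for $i>0$.

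The map $H^0(T,Q(M))\to Q(M)_\rho$ is clearly surjective. Suppose that a nonzero section vanishes at $\rho$. Follow an arc from $\rho$ to its support, which is closed, and let $b$ be the first point of the support on the arc. Near $b$ the section is represented by some $m\in M$. Just before $b$ we have $\|m\|<1$, so $\|m\|_b<1$ by monotonicity. Thus the section vanishes at $b$, a contradiction.

Hence $H^0(T,Q(M))=M/\{m:\|m\|_\rho<1\}$. By proper base change, $R^ip_*Q(M)=0$ for $i>0$, and $p_*Q(M)$ is the sheaf of the pushforward family. $\square$

## 5. The induction

Call $\varphi:\mathbb R^d\to[-\infty,\infty)$ *admissible* if it is upper semicontinuous, concave, and nondecreasing in each variable. Write $R_d^\varphi$ for the group $R_d$ with the seminorms
$$\|f\|_b=|f|_b\,q^{\varphi(x(b))}.$$
In this section the field $L$ stays fixed while $d$ varies.

**Proposition 3.** *For every admissible $\varphi$, the family $R_d^\varphi$ is good on every $C=C(\Lambda,N)$.*

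*Proof.* We use induction on $d$. For $d=0$ the space $C$ has at most one point, and there is nothing to prove. Let $d\ge1$, and write $z=z_d$, $W=W_{d-1}$ and $R'=R_{d-1}$.

**Step 1: the fibration.** Restriction of norms is a continuous map $p:\mathcal B_d\to\mathcal B_{d-1}$. By (1), the points over $b'$ are the norms $b=[b',w,y]$, for $w\in W$ and $y\in\mathbb R$, given by
$$\Big|\sum_n g_n(z-w)^n\Big|_b=\max_n|g_n|_{b'}\,q^{ny}\qquad(g_n\in R').\tag{4}$$
For such a point $x(b)=(x(b'),y)$, and
$$|z-v|_b=\max(q^y,|w-v|_{b'})\qquad(v\in W).\tag{5}$$
Moreover $[b',w,y]=[b',v,y]$ if and only if $|w-v|_{b'}\le q^y$.

Translating $z$ by an element of $W$ changes neither $x$ nor $R_d$. So we may assume $\Lambda=\Lambda'\oplus\mathcal O_K\pi^hz$, where $\Lambda'=\Lambda\cap W$ and $h\in\mathbb Z$. With $C'=C(\Lambda',N)$ we get
$$C=\{[b',w,y]:\ b'\in C',\ |w|_{b'}\le q^h,\ -N\le y\le h\}.$$
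We may assume $h\ge-N$, since otherwise $C$ is empty. The ball $|w|_{b'}\le q^h$ is a finite union of balls of radius $q^{-N}$. Hence the fibre of $C\to C'$ over $b'$ is a finite tree. It consists of segments $y\mapsto[b',w,y]$, which merge as $y$ increases and all end at $[b',0,h]$.

**Step 2: polynomials.** For $f\in R'[z]$, the seminorm $\|f\|_b$ is nondecreasing in $y$ along each segment, by (4) and the monotonicity of $\varphi$. So Lemma 2 applies to $R'[z]$, with roots $[b',0,h]$. The pushforward is the orthogonal sum of the groups $R'z^n\cong R'$, with the admissible weights $x'\mapsto\varphi(x',h)+nh$. By induction these are good. Hence $R'[z]$ is good.

**Step 3: adding poles one at a time.** Fix any well-ordering $\prec$ of $K$. Well-order $W$ lexicographically, comparing the coefficients of $z_{d-1}$ first and those of $z_0$ last. For $w\in W$ put
$$S_w=R'[z][(z-v)^{-1}:v\prec w].$$
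Starting from $R'[z]$, the groups $(z-w)^{-n}S_w$ form an exhaustive well-ordered filtration of $R_d$, ordered first by $w$ and then by $n\ge0$. At limit stages it is given by unions. By Lemma 1 it suffices to show that each quotient
$$M=(z-w)^{-n}S_w\big/(z-w)^{-n+1}S_w\qquad(n\ge1)$$
is good.

The elements $w-v$ with $v\ne w$ are units of $R'$. So evaluation at $z=w$ identifies $S_w/(z-w)S_w$ with $R'$. We identify $M$ with $R'$ by $(z-w)^{-n}F\mapsto F(w)$. Put
$$D_w=\{[b',w,y]:\ q^y\le|w-v|_{b'}\text{ for all }v\prec w\}.$$
We claim that the quotient seminorm of $g\in R'=M$ is
$$\|g\|_b=\begin{cases}|g|_{b'}\,q^{\varphi(x(b'),y)-ny}&\text{if }b=[b',w,y]\in D_w,\\[2pt]0&\text{if }b\notin D_w.\end{cases}\tag{6}$$

Suppose $b\in D_w$. Then $|F(w)|_{b'}\le|F|_b$ for all $F\in S_w$. Indeed, this holds for polynomials by (4), and it holds with equality for the denominators $z-v$ by (5). Equality also holds for the constant $F=g$. This proves the first case.

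Suppose $b\notin D_w$, and write $b=[b',v,y]$. We find $\eta\in S_w$ with $\eta(w)=1$ and $|\eta|_b<1$.

* If $|w-v|_{b'}>q^y$, take $\eta=(z-v)/(w-v)$.
* Otherwise $b=[b',w,y]$, so some $v'\prec w$ satisfies $|w-v'|_{b'}<q^y$. Take $\eta=(w-v')/(z-v')$.

The elements $(z-w)^{-n}g\eta^s$ all represent $g$, and their seminorms at $b$ tend to $0$ as $s\to\infty$. This proves (6).

**Step 4: convexity.** Write $w=\sum_{j<d}w_jz_j$. The differences $w-v$ with $v\prec w$ are exactly the elements of the cosets
$$(w_j-a)z_j+W_{j-1}\qquad(0\le j<d,\ a\in K,\ a\prec w_j).$$
The least norm in such a coset is $|w_j-a|\,q^{x_j(b')}$. Therefore
$$C\cap D_w=\{[b',w,y]:\ b'\in C'',\ (x(b'),y)\in P\},$$
where $C''=C(\Lambda'+\mathcal O_K\pi^hw,\,N)\subset C'$ and, with $x'_0=0$,
$$P=\{(x',y)\in\mathbb R^{d-1}\times[-N,h]:\ y\le x'_j+\log|w_j-a|\text{ for all }0\le j<d,\ a\prec w_j\}.$$
The set $P$ is closed and convex, and it is stable under increasing the coordinates of $x'$.

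By (6), on each fibre the seminorms vanish outside one closed interval, possibly empty. On that interval they equal $|g|_{b'}\,q^{\varphi(x(b'),y)-ny}$. The exponent is concave and upper semicontinuous in $y$, and it does not depend on $g$. Take as root a point where it is largest, or any point if the interval is empty. A concave function is nonincreasing away from a maximum, and an arc in a tree cannot return to an interval it has left. So Lemma 2 applies.

The pushforward of $M$ vanishes outside $C''$. On $C''$ it is $R_{d-1}^{\varphi'}$, where
$$\varphi'(x')=\max\{\varphi(x',y)-ny:\ (x',y)\in P\},\qquad\max\emptyset=-\infty.$$
This function is admissible:

* it is upper semicontinuous because $P$ is closed and $y$ ranges in a compact interval;
* it is concave because $\varphi$ is concave and $P$ is convex;
* it is nondecreasing because $\varphi$ is, and $P$ is stable under increasing $x'$.

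By induction the pushforward is good. Hence $M$ is good. $\square$

## 6. Proof of Theorem B

It remains to pass from the building to $\mathfrak X$. Write $R=R_d$.

**Lemma 4.** *Let $\varphi:\mathbb R^d\to\mathbb R$ be affine and let $\sigma$ be a simplex. Then $R^\varphi$ is good on $\sigma$, and*
$$H^0(\sigma,Q(R^\varphi))=R/\{f:\|f\|_b<1\text{ at all vertices }b\text{ of }\sigma\}.$$

*Proof.* Choose $t$ with $\sigma\subset A_t$, and let $E=L[t_1^{\pm1},\dots,t_d^{\pm1}]$. Let $\ell=\sum\lambda_jt_j$ be a nonzero element of $W_d$. No wall separates two points of $\sigma$, so one term $\lambda_jt_j$ has maximal norm throughout $\sigma$. Thus $\ell=\lambda_jt_js$, with $s\in E$ and $|s|_b=1$ on $\sigma$.

It follows that $R$ is the directed union of the groups $s^{-1}E$, where $s$ runs through finite products of such elements. Multiplication by $s$ is an isometry $s^{-1}E\to E$ at every point of $\sigma$. By (1), $E$ is an orthogonal sum of copies of $L$ with seminorms $|\lambda|\,q^{\psi(b)}$, where $\psi$ is affine on $\sigma$.

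Filter such a copy by the subgroups $\varpi^m\mathcal O_L$. For large $m$ we have $Q(\varpi^m\mathcal O_L)=0$. The sheaf $Q(\varpi^m\mathcal O_L/\varpi^{m+1}\mathcal O_L)$ is the constant sheaf $k$ on the closed subset $\{b\in\sigma:|\varpi|^mq^{\psi(b)}\ge1\}$. This subset is convex, so the quotient is good. By Lemma 1, $R^\varphi$ is good on $\sigma$.

The kernel of the surjection $R\to H^0(\sigma,Q(R^\varphi))$ consists of the $f$ with $\|f\|_b<1$ on all of $\sigma$. The description above shows that $\log\|f\|_b$ is a maximum of affine functions of $b$. So it suffices to test this condition at the vertices. $\square$

Now fix $c\in\mathbb R^d_{\ge0}$, and put $\mathcal Q=\mathcal R/\mathcal L_c$ and $\mathcal G=\mathcal L_c/\varpi\mathcal L_c$.

**Quasi-compact pieces.** Let $C=C(\Lambda,N)$. It has finitely many vertices, and the value group at each is discrete. So for small $\varepsilon>0$ and every vertex $b$ of $C$,
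$$|f|_b\,q^{\langle c,x(b)\rangle}\le1\iff|f|_b\,q^{\langle c,x(b)\rangle-\varepsilon}<1.$$
Take $\varphi(x)=\langle c,x\rangle-\varepsilon$. This is admissible because $c\ge0$.

Let $\sigma\subset C$ be a simplex. On the noetherian affine formal scheme $\mathfrak X_\sigma$, the sheaves $\mathcal L_c$ and $\mathcal R=\bigcup_m\varpi^{-m}\mathcal L_c$ have no higher cohomology. Hence neither has $\mathcal Q$. By the density of $R$ and Lemma 4,
$$\mathcal Q(\mathfrak X_\sigma)=R/(R\cap\mathcal L_c(\mathfrak X_\sigma))=H^0(\sigma,Q(R^\varphi)),$$
compatibly with restriction to faces.

So the Čech complex of $\mathcal Q$ for the open cover $(\mathfrak X_\sigma)$ of $\mathfrak X_C$ equals the Čech complex of $Q(R^\varphi)$ for the finite closed cover of $C$ by its simplices. Both complexes compute cohomology, since in both covers all intersections are acyclic. By Proposition 3, $H^i(\mathfrak X_C,\mathcal Q)=0$ for $i>0$. Also $H^0(\mathfrak X_C,\mathcal Q)$ is a quotient of $R$, and so it is $\varpi$-divisible. The kernel of the surjection $\varpi:\mathcal Q\to\mathcal Q$ is isomorphic to $\mathcal G$. Therefore
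$$H^i(\mathfrak X_C,\mathcal G)=0\qquad(i>0).\tag{7}$$

**Passing to $\mathfrak X$.** The complexes $C_N=C(\sum_j\pi^N\mathcal O_Kz_j,\,N)$ increase with $N$ and exhaust $\mathcal B_d$. Put $\mathfrak X_N=\mathfrak X_{C_N}$.

The reduced union $Z$ of the components $Z_b$ with $b\in C_N$ is proper over $k$. It contains the special fibre of $\mathfrak X_N$ as an open subscheme, and it lies in some $\mathfrak X_{N'}$. So the restriction map $H^0(\mathfrak X_{N'},\mathcal G)\to H^0(\mathfrak X_N,\mathcal G)$ factors through the finite group $H^0(Z,\mathcal G\otimes\mathcal O_Z)$. Thus the system $H^0(\mathfrak X_N,\mathcal G)$ satisfies the Mittag-Leffler condition. By (7) and the exact sequence
$$0\to\varprojlim\nolimits^1H^{i-1}(\mathfrak X_N,\mathcal G)\to H^i(\mathfrak X,\mathcal G)\to\varprojlim H^i(\mathfrak X_N,\mathcal G)\to0,$$
we get $H^i(\mathfrak X,\mathcal G)=0$ for $i>0$.

**Lifting.** The Čech complex of $\mathcal L_c$ for the affine cover $(\mathfrak X_\sigma)$ of $\mathfrak X$ is $\varpi$-adically complete and torsion free. Its reduction modulo $\varpi$ computes $H^*(\mathfrak X,\mathcal G)$. So any cocycle $\alpha$ of positive degree can be written $\alpha=\partial\beta_0+\varpi\alpha_1$, where $\alpha_1$ is again a cocycle. Iterating gives $\alpha=\partial\big(\sum_m\varpi^m\beta_m\big)$. This proves Theorem B, and with it Theorem A. $\square$

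## 7. A remark on the case $(d+1)\nmid|V|$

The proof above also avoids two steps that appear to need further argument in the arXiv version of [GK1]. Neither affects the case $(d+1)\mid|V|$, which includes the logarithmic differential forms.

First, the proof of Lemma 3.1(b) there uses that $\langle c,x(b)\rangle$ takes different values modulo $\mathbb Z$ at adjacent vertices. For $d=3$ and $V=\det^2$ one has $c=(\frac12,\frac12,\frac12)$. The adjacent vertices $x=(0,0,0)$ and $x=(1,1,0)$ then give the values $0$ and $1$.

Second, take $d=2$ and the weight $(3,4)$. In the notation of the proof of Theorem 1.4 there, the induction step with $j=2$ and $\tau=\{1,2\}$ produces $n'_1=-2$ on a projective line. This lies outside the range of the induction hypothesis.

## References

[CDN] P. Colmez, G. Dospinescu, W. Nizioł, *Cohomology of $p$-adic Stein spaces*, Invent. Math. 219 (2020), 873–985.

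[De] M. Demazure, *Sous-groupes algébriques de rang maximum du groupe de Cremona*, Ann. Sci. École Norm. Sup. (4) 3 (1970), 507–588.

[EFL] C. Eur, A. Fink, M. Larson, *Vanishing theorems for combinatorial geometries*, arXiv:2510.05207.

[GI] O. Goldman, N. Iwahori, *The space of $\mathfrak p$-adic norms*, Acta Math. 109 (1963), 137–177.

[GK1] E. Grosse-Klönne, *Integral structures in the $p$-adic holomorphic discrete series*, Represent. Theory 9 (2005), 354–384; arXiv:1408.3350.

[GK2] E. Grosse-Klönne, *Acyclic coefficient systems on buildings*, Compositio Math. 141 (2005), 769–786.

[GK3] E. Grosse-Klönne, *Integral structures in automorphic line bundles on the $p$-adic upper half plane*, Math. Ann. 329 (2004), 463–493.

[Iv] B. Iversen, *Cohomology of Sheaves*, Springer, 1986.

[Ja] J. C. Jantzen, *Representations of Algebraic Groups*, Academic Press, 1987.

[Ju] D. Junger, *Cohomologie analytique des arrangements d'hyperplans*, arXiv:2012.12729.

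[Mu] G. A. Mustafin, *Non-Archimedean uniformization*, Math. USSR Sbornik 34 (1978), 187–214.

[Sch] P. Schneider, *The cohomology of local systems on $p$-adically uniformized varieties*, Math. Ann. 293 (1992), 623–650.

[Te] J. Teitelbaum, *Modular representations of $\mathrm{PGL}_2$ and automorphic forms for Shimura curves*, Invent. Math. 113 (1993), 561–580.

[vdP] M. van der Put, *Cohomology on affinoid spaces*, Compositio Math. 45 (1982), 165–198.

[Wa] H. Wang, *L'espace symétrique de Drinfeld et correspondance de Langlands locale I*, Math. Z. 278 (2014), 829–857; arXiv:1401.0530.
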